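\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}

\begin{document}
\title{Special $L$-values and congruence primes of Ikeda lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k>n$ be positive even integers, $f$ an eigenform of level one and weight $2k-n$, $F$ its Ikeda lift of degree $n$, and $p>2k$ a prime at which the residual Galois representation of $f$ has large image. We show that the ideal of congruences between $F$ and the cusp forms orthogonal to all Ikeda lifts is divisible by the algebraic part of $L(k,f)\prod_{i=1}^{n/2-1}L(2i+1,f,\Ad)$. This proves Katsurada's conjecture at these primes, in every degree, with no ordinarity assumption and no assumption on auxiliary $L$-values.
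\end{abstract}

\tableofcontents

\section{Introduction}

Let $k>n$ be positive even integers and put $\kappa=k-n/2$. Let $f=\sum a_jq^j$ be a normalized cuspidal eigenform of weight $2\kappa$ for $\SL_2(\Z)$. Katsurada conjectured that a large prime dividing certain critical values of $f$ and of its adjoint gives a congruence between the Ikeda lift of $f$ and a Siegel eigenform which is not an Ikeda lift. In this article we prove this for the primes at which $f$ has large residual image. The main tools are a simultaneous non-vanishing theorem modulo $p$ and a $p$-integral theta lift to the compact groups $\mathrm{SO}_7$ and $\mathrm{SO}_9$.

The statement involves the following objects. Let $S^+$ be the Kohnen plus space of cusp forms of weight $\kappa+1/2$ and level $4$, and $g\in S^+$ an eigenform corresponding to $f$. Let $S_k(\Gamma_n)$ be the space of Siegel cusp forms of degree $n$, weight $k$ and level one. The Ikeda lift \cite{Ik} is an injective linear map $I\colon S^+\to S_k(\Gamma_n)$. The form $F=I(g)$ is an eigenform, and for a Dirichlet character $\chi$ its twisted standard $L$-function is
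\begin{equation}\label{standard}
L(s,F,\mathrm{St}\otimes\chi)=L(s,\chi)\prod_{i=1}^{n}L(s+k-i,f,\chi).
\end{equation}
Write $S^\perp$ for the orthogonal complement of $I(S^+)$ in $S_k(\Gamma_n)$.

Fix a prime $p>2k$ and a prime $\mathfrak{P}$ of $\overline{\Q}$ above it. Let $\cO$ be the ring of integers of a large finite extension of $\Q_p$, and $\rho_f\colon G_\Q\to\mathrm{GL}_2(\cO)$ the $\mathfrak{P}$-adic representation of $f$. Let $\Omega^\pm$ be the Eichler--Shimura periods of $f$ at $\mathfrak{P}$ (Section \ref{periods}). For $1\le t\le 2\kappa-1$ and $\chi$ even and primitive, set
\[
\bL(t,f,\chi)=\frac{\tau(\overline{\chi})\Gamma(t)L(t,f,\chi)}{(2\pi)^t\,\Omega^{\pm}},\qquad \pm=(-1)^{t-1},
\]
where $\tau$ is the Gauss sum. With $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$, set
\[
\bL(s,f,\Ad)=\frac{\Gamma_\C(s)\Gamma_\C(s+2\kappa-1)L(s,f,\Ad)}{\langle f,f\rangle},\qquad
c_f=\frac{\langle f,f\rangle}{\Omega^+\Omega^-}.
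\]
Denote by $\mathfrak{c}(F)\subset\cO$ the congruence ideal between $F$ and $S^\perp$ (Definition \ref{congruence ideal}). We shall prove the following (Theorem \ref{main}).

\begin{theorem*}
Assume
\begin{center}
{\rm (BIG)}\quad the image of $\overline{\rho}_f$ contains a conjugate of $\SL_2(\F_p)$.
\end{center}
Then $\mathfrak{c}(F)$ is divisible by
\[
\mathcal{L}=\bL(k,f)\prod_{i=1}^{n/2-1}\big(c_f\,\bL(2i+1,f,\Ad)\big)\prod_{i=1}^{n/2}\zeta(1-2i).
\]
In particular, if $\mathfrak{P}$ divides $\bL(k,f)\prod_{i=1}^{n/2-1}\bL(2i+1,f,\Ad)$, then some eigenform in $S^\perp$ has all its Hecke eigenvalues congruent to those of $F$ modulo $\mathfrak{P}$.
\end{theorem*}

\begin{remark*}\leavevmode
\begin{enumerate}
\item The prime $\mathfrak{P}$ may be non-ordinary for $f$, and it may be a congruence prime of $f$.
\item By Swinnerton-Dyer's classification of exceptional primes \cite{Sw}, {\rm (BIG)} can fail for $p>2k$ only if $p$ divides the Bernoulli number $B_{2\kappa}$ or $p<10\kappa$. We do not treat the primes where it fails. The hypothesis is needed mainly for Kato's Euler system.
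\item Section 5 relies on Arthur's classification \cite{Ar}, in the form obtained by Ta\"ibi \cite{Ta} for two definite orthogonal groups.
\end{enumerate}
\end{remark*}

The last assertion of the theorem is, under (BIG), Conjecture A of \cite{Ka}.

\begin{conjecture*}[Katsurada]
If $\mathfrak{P}\nmid(2k-1)!$ and $\mathfrak{P}$ divides $\bL(k,f)\prod_{i=1}^{n/2-1}\bL(2i+1,f,\Ad)$, then $\mathfrak{P}$ is a congruence prime of $F$ with respect to $S^\perp$.
\end{conjecture*}

This is an analogue of the conjecture of Doi, Hida and Ishii on base change \cite{DHI}. Conditional results are due to Brown \cite{Br} for $n=2$, and to Katsurada \cite{Ka} and Brown--Keaton \cite{BrK} for general $n$. The last paper also bounds the congruence ideal. Dummigan \cite{Du} studies the shape of the congruent forms in terms of Arthur parameters. The common method of \cite{Br,Ka,BrK} is to pair $F$ with the pullback of a Siegel Eisenstein series and to apply the formula for $\langle F,F\rangle$. It yields a congruence provided that two auxiliary quantities are $\mathfrak{P}$-adic units. One is a value of \eqref{standard}, which contains $n$ consecutive critical values of $f$. The other is a central value of a quadratic twist of $f$, which serves to compare the periods of $g$ and $f$. We keep this method as our last step, and remove the two assumptions.

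For the first assumption, Ash and Stevens \cite{AS} prove non-vanishing modulo $p$ for twists of one critical value, and Kim and Sun \cite{KS} study twists of prime power conductor. We need one character which serves for $n$ values together. We find characters of $3$-power conductor for which \emph{all} critical values are units (Theorem \ref{nonvanishing}). The proof starts with the trace argument of Washington \cite{Wa} and ends with the classical proof of Ihara's lemma. In between we combine Baire's theorem in $\widehat{\Z}$ with operations on pairs of integers of the kind used for Mennicke symbols.

For the second assumption we do not look for a quadratic twist. We prove directly the inequality between the periods of $g$ and $f$ that is required (Theorem \ref{period inequality}); see \cite{Pr} for the link between such period relations and quadratic twists. On a definite orthogonal group, the Petersson norm of a primitive theta lift is a congruence number, and the Rallis inner product formula expresses it as an $L$-value. Arithmetic inner product formulas are put to this kind of use by Harris--Li--Skinner \cite{HLS} and B\"ocherer--Dummigan--Schulze-Pillot \cite{BDS}, and by Zhang \cite{Zh} for a lift to a compact orthogonal group. In our case the norm is a critical value of $f$ divided by the period of $g$. Ribet's method \cite{Ri}, in the form of Bella\"iche and Chenevier \cite{BC}, bounds it by the order of a Selmer group. Kato \cite{Kato} bounds that order by the same critical value divided by the period of $f$. The $L$-value then cancels. Kato's results also enter the work \cite{ACIKY} on Harder's conjecture.

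The article is organized as follows. Section 2 introduces the periods and the congruence ideal. Section 3 produces the auxiliary character. In Section 4 we show that the harmonic theta series of $E_7$ or $E_8\oplus A_1$ span $S^+$ over $\cO$, and we compute the inner product. Section 5 compares the periods, and Section 6 deduces the main theorem.

\paragraph{\textbf{Notations}}
\begin{enumerate}
\item We identify $\C$ with $\overline{\Q}_p$ by an isomorphism which induces $\mathfrak{P}$ and makes $\pi$ a unit. This is possible because $\pi$ is transcendental.
\item The ring $\cO$ has uniformizer $\varpi$ and residue field $\F$. It contains $\sqrt2$ and $\mu_{12}$, and the Galois representations below are defined over it. The valuation $v$ on $\C$ is normalized by $v(\varpi)=1$. The words \emph{integral} and \emph{unit} refer to $v$, and $x\sim y$ means $v(x)=v(y)$.
\item The existence of $f$ forces $\kappa\ge6$ and $p\ge17$. The numbers $\Gamma(j)$ for $1\le j\le2k$ and $\Gamma(j+1/2)$ for $0\le j\le k$ are units.
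\item The cyclotomic character $\varepsilon$ has Hodge--Tate weight $1$, and $\det\rho_f=\varepsilon^{2\kappa-1}$. The Teichm\"uller character is $\omega$.
\item We write $D=q\,d/dq$, $\eta$ for Dedekind's function, and $M_*(\cO)=\cO[E_4,E_6]$ for the graded ring of level one forms.
\item Petersson products are taken with the classical measure $\det(Y)^{-n-1}dXdY$, not divided by the volume. The usual normalizations differ by powers of $2$ and $3$.
\end{enumerate}

\section{Periods and congruence ideals}

\subsection{Periods of $f$ and $g$}\label{periods}
Put $w=2\kappa-2$, so that $10\le w\le p-5$. For a ring $R$, let $V(R)$ be the dual of the module of polynomials in $z$ of degree at most $w$. A \emph{symbol} is a map $\Phi\colon\mathbb{P}^1(\Q)^2\to V(R)$ with $\Phi(r,r')+\Phi(r',r'')=\Phi(r,r'')$. Matrices $\gamma$ of determinant $\pm1$ act by
\[
(\Phi|\gamma)(r,r')(P)=\Phi(\gamma r,\gamma r')(P|\gamma^{-1}),\qquad (P|\gamma)(z)=(cz+d)^wP(\gamma z).
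\]
A symbol fixed by a group $\Gamma$ has a class $[\Phi]\in H^1(\Gamma,V(R))$, given by $\gamma\mapsto\Phi(r,\gamma r)$.

Let $\Phi_f(r,r')(P)=\int_r^{r'}f(z)P(z)dz$, and let $\Phi_f^\pm$ be its eigencomponents for $\mathrm{diag}(-1,1)$. The periods $\Omega^\pm$ are defined, up to units, by requiring $[\Phi_f^\pm]/\Omega^\pm$ to be a primitive element of $H^1_{\rm par}(\SL_2(\Z),V(\cO))$. The number $c_f$ is integral, since up to a unit it is the cup product of these two classes.

We write $c_h(N)$ for the Fourier coefficients of $h\in S^+$, and $S^+(\cO)$ for the lattice of forms with coefficients in $\cO$. We scale $g$ so that its coefficients are real and algebraic, and generate the unit ideal of $\cO$.

\begin{definition}
The period $\Omega_g$ is a generator of the rank one $\cO$-module $\{\langle h,g\rangle: h\in S^+(\cO)\}$.
\end{definition}

\subsection{The congruence ideal of an Ikeda lift}
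Let $\mathbb{T}$ be the $\cO$-algebra generated by the Hecke operators $T(\ell)$ and $T_i(\ell^2)$ on $S_k(\Gamma_n)$, for all primes $\ell$, normalized as in \cite{Ka}. Since $k\ge n+1$, they preserve integrality of Fourier coefficients. Let $\lambda_F\colon\mathbb{T}\to\cO$ be the eigenvalue map of $F$.

\begin{definition}\label{congruence ideal}
We put $\mathfrak{c}(F)=\lambda_F(\mathrm{Ann}_{\mathbb{T}}S^\perp)$.
\end{definition}

If $\mathfrak{c}(F)\ne\cO$, the maximal ideal $\lambda_F^{-1}(\varpi\cO)$ is in the support of $S^\perp$. Then $S^\perp$ contains an eigenform whose eigenvalues are congruent to those of $F$.

\begin{lemma}\label{saturation}
Assume {\rm (BIG)}. If $h\in S^+$ and $I(h)$ has integral Fourier coefficients, then $v(\langle h,g\rangle)\ge v(\Omega_g)$. Moreover $F$ has integral Fourier coefficients $a_F(T)$, and one of them is a unit.
\end{lemma}

\begin{proof}
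By Kohnen's formula \cite[Theorem 1]{Ko},
\[
a_{I(h)}(T)=\sum_{d\mid f_T}d^{\kappa-1}\phi(d;T)\,c_h(\det(2T)/d^2),
\]
where $f_T$ is the conductor of the discriminant $(-1)^{n/2}\det(2T)$, the $\phi(d;T)$ are integers, and $\phi(1;T)=1$. Thus $F$ is integral. By \cite[Lemma 4.5]{Ka} and passage to sublattices, every $N>0$ with $(-1)^{n/2}N\equiv0,1\pmod 4$ has the form $\det(2T)$, except $N=1$ when $n\equiv4\pmod8$. Suppose $I(h)$ is integral. Induction on $N$ shows that $h$ is integral if $n\not\equiv4\pmod 8$, and in every case if $c_h(1)$ is integral.

Let $n\equiv4\pmod8$. By (BIG) there is a prime $\ell\equiv1\pmod p$ with $a_\ell\not\equiv2$. Put $U=T(\ell^2)-\ell^\kappa-\ell^{\kappa-1}$, an operator on $S^+$ which multiplies $g$ by a unit. By \cite[Lemma 4.4]{Ka}, an element of $\mathbb{T}$ acts on $I(S^+)$ as $T(\ell^2)$ times a power of $\ell$ times the unit $\sum_{i=1}^n\ell^i$. So $I(h|U)$ is integral. For $\det(2T)=\ell^2$ the Siegel series polynomial at $\ell$ is $(1-\ell^{n/2}X)(1-\ell^{n/2+1}X)$, so Ikeda's formula gives $a_{I(h)}(T)=c_{h|U}(1)$. Hence $h|U$ is integral.

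In both cases $v(\langle h,g\rangle)\ge v(\Omega_g)$. Taking $h=g/\varpi$, we also see that $F/\varpi$ is not integral.
\end{proof}

\section{Choice of the auxiliary character}

Hypothesis (BIG) is not used in this section.

\begin{theorem}\label{nonvanishing}
There are infinitely many $\mu$ such that $\bL(t,f,\chi)$ is a unit for every even primitive character $\chi$ modulo $3^\mu$ and every $t$ with $1\le t\le2\kappa-1$.
\end{theorem}

\subsection{Reduction to symbols}
The class $[\Phi_f^\pm]/\Omega^\pm$ comes from an $\SL_2(\Z)$-invariant symbol $\Phi^\pm$ with values in $V(\cO)$ and of the same sign. Given $t$, let $\Phi$ be the reduction modulo $\varpi$ of $\Phi^\pm$ for $\pm=(-1)^{t-1}$. Since $p>w$, parabolic cohomology is saturated in $H^1(\SL_2(\Z),V(\cO))$. Therefore
\begin{equation}\label{nonzero class}
[\Phi]\ne0\quad\text{in }H^1(\SL_2(\Z),V(\F)).
\end{equation}
For $r\in\Z_{(p)}$ put $\lambda_t(r)=\Phi(r,\infty)((z-r)^{t-1})$. This function is even and has period $1$. For even primitive $\chi$ modulo $3^\mu$, the Mellin transform gives
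\begin{equation}\label{birch}
(\sqrt{-1})^{t}\,\bL(t,f,\chi)\equiv\sum_{a\bmod 3^\mu}\overline{\chi}(a)\lambda_t(a/3^\mu).
\end{equation}
Indeed $\Phi^\pm-\Phi_f^\pm/\Omega^\pm$ is a boundary symbol. Its contribution to the term indexed by $a$ is independent of $a$, so it disappears from the sum.

Let $3^s$ be the exact power of $3$ dividing $\#\F^\times$, so $s\ge1$, and put $M=9^s$. Write $u(x)$ for the matrix of $z\mapsto z+x$. For $\xi\in\F^\times$ of order $3^s$ define
\[
\Psi_\xi=\sum_{b\bmod3^s}\xi^b\,\Phi|u(b/3^s),\qquad
\psi_{t,\xi}(r)=\sum_{b\bmod 3^s}\xi^b\lambda_t(r+b/3^s).
\]
The symbol $\Psi_\xi$ is fixed by $\Gamma(M)$. Let $A_{t,\xi}$ be the set of $\mu\ge2s$ such that $\psi_{t,\xi}(a/3^\mu)=0$ for all $a\equiv1\pmod{3^s}$.

\begin{lemma}\label{baire}
Suppose that Theorem \ref{nonvanishing} is false. Then there are $t$, $\xi$, an element $\mu\in A_{t,\xi}$ and a positive multiple $e$ of $2s(p-1)$ with the following property: every arithmetic progression contains infinitely many $j>0$ with $\mu+ej\in A_{t,\xi}$.
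\end{lemma}

\begin{proof}
Suppose that \eqref{birch} vanishes for some $t$ and some $\chi$ modulo $3^\mu$, with $\mu\ge2s$. The character $\chi$ is faithful on the cyclic $3$-group $(\Z/3^\mu)^\times/\{\pm1\}$. So $\chi(x)\in\F$ if and only if $x\equiv\pm1\pmod{3^{\mu-s}}$. A root of unity of $3$-power order outside $\F$ has trace zero to $\F$, and $[\F(\chi):\F]$ is a power of $3$. Multiply \eqref{birch} by $\chi(a)$, where $a\equiv1\pmod{3^s}$, and take the trace. We get $\psi_{t,\xi}(a/3^\mu)=0$ for $\xi=\overline{\chi}(1+3^{\mu-s})$.

Thus the finitely many sets $A_{t,\xi}$ cover all large integers, and their closures cover $\widehat{\Z}$. By Baire's theorem one closure contains a coset of some $e\widehat{\Z}$. We may assume $2s(p-1)\mid e$, and we take $\mu\in A_{t,\xi}$ in this coset.
\end{proof}

\subsection{Invariance under a dilation}
Fix $t,\xi,\mu,e$ as in Lemma \ref{baire}. Write $\psi=\psi_{t,\xi}$ and $\{r,r'\}=\Psi_\xi(r,r')(z^{t-1})$. The latter is invariant under $\Gamma(pM)$, and $\{r,\infty\}=\psi(r)$ for $r\in p\Z_{(p)}$. Put $\beta=3^e$. It is a square, with $\beta\equiv1\pmod p$ and $\beta\equiv0\pmod M$. Let $X$ be the set of coprime pairs $(a,c)$ with
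\[
(a,c)\equiv(1,0)\pmod M,\qquad(a,c)\equiv(0,3^\mu)\pmod p.
\]

\begin{lemma}\label{dilation}
For $(a,c)\in X$ we have $\psi(a/c)=\psi(a/\beta c)$.
\end{lemma}

\begin{proof}
We first record a vanishing statement. Let $(a,c)\in X$, and let $(x,y)\equiv(1,0)\pmod{pM}$ be a coprime pair. Then
\begin{equation}\label{edge}
xc-ya=3^{\mu'},\quad\mu'\in A_{t,\xi}\quad\Longrightarrow\quad\{a/c,\,x/y\}=0.
\end{equation}
Indeed, take $\gamma\in\Gamma(pM)$ with first column $(x,y)$. Then $\gamma^{-1}$ sends $(a,c)$ to $(a',3^{\mu'})$ with $a'\equiv a\pmod{pM}$, and $\{a/c,x/y\}=\psi(a'/3^{\mu'})=0$.

We must show that $\{a/c,a/\beta c\}=0$. This quantity does not change if we add a multiple of $p\beta c$ to $a$, because $\psi$ is periodic. It does not change if we add a multiple of $pMa$ to $c$, because lower unipotent matrices in $\Gamma(pM)$ fix $0$. Both operations preserve $X$.

Using the first operation we make $a$ odd. Using the second and Dirichlet's theorem we arrange that
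\[
c=-3^\mu\ell_1,\qquad\ell_1>\beta\text{ prime},\qquad\ell_1\equiv-1\pmod{4M}.
\]
Then also $\ell_1\equiv-1\pmod p$. So $o=(\ell_1-1)/2$ is prime to $6p\ell_1$. Using the first operation again we arrange that
\[
a=p\ell_2,\qquad\ell_2>\beta\text{ prime},\qquad\ell_2\equiv2\pmod o.
\]
Now $o$ is prime to $p^2(\ell_2-1)$. By Lemma \ref{baire} there is $j>1$ with
\[
j\equiv0\pmod o,\qquad j\equiv1\pmod{p^2(\ell_2-1)},\qquad\mu+ej\in A_{t,\xi}.
\]
Put $\sigma_j=(\beta^j-1)/(\beta-1)$. Since $\beta$ is a square, $\ell_1\mid\sigma_j$. Also $p^2\ell_2\mid\sigma_{j-1}$. Define the integers
\[
x=-\sigma_j/\ell_1,\qquad y=3^\mu\beta\sigma_{j-1}/(p\ell_2).
\]
We have $\sigma_j\equiv1\pmod{pM}$, so $(x,y)\equiv(1,0)\pmod{pM}$. Moreover
\[
xc-ya=3^\mu(\sigma_j-\beta\sigma_{j-1})=3^\mu,\qquad
x\beta c-ya=3^\mu\beta(\sigma_j-\sigma_{j-1})=3^{\mu+ej}.
\]
In particular $x$ and $y$ are coprime. Applying \eqref{edge} to $(a,c)$ and to $(a,\beta c)\in X$ proves the lemma.
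\end{proof}

\subsection{Proof of Theorem \ref{nonvanishing}}
Suppose that the theorem is false, and keep the notation above. For $(a,c)\in X$, apply Lemma \ref{dilation} to $(a,c)$ and to $(a+p\beta c/3,\,c)$. This gives
\[
\psi(a/\beta c)=\psi(a/c)=\psi(a/\beta c+p/3)=\xi^{-3^{s-1}p}\,\psi(a/\beta c).
\]
The last root of unity is not $1$. Hence $\psi(a/c)=0$ on $X$.

The set $X$ is stable under $\Gamma(pM)$. So the homomorphism $\Gamma(pM)\to V(\F)$ obtained by restricting $[\Psi_\xi]$ takes values in the annihilator of $z^{t-1}$. Its image spans a $\Gamma(M)$-submodule, and $V(\F)$ is irreducible for $\SL_2(\F_p)$. So this homomorphism is zero. Since $w\ne p-3$, we have $H^1(\SL_2(\F_p),V(\F))=0$. It follows that $[\Psi_\xi]=0$ in
\[
\mathcal{H}=\varinjlim_i H^1(\Gamma(3^i),V(\F)).
\]

A matrix of $\SL_2(\Z)$ congruent to $\mathrm{diag}(x,x^{-1})$ modulo $M$ sends $\Psi_\xi$ to $\Psi_{\xi^{x^2}}$, and $\mathrm{diag}(-1,1)$ sends it to $\pm\Psi_{\xi^{-1}}$. Every unit modulo $3^s$ is plus or minus a square. So $[\Psi_{\xi'}]=0$ for all $\xi'$ of order $3^s$. By Fourier inversion on $\Z/3^s$, the class $[\Phi]\in\mathcal{H}$ is fixed by $u(1/3)$. It is therefore fixed by
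\[
\SL_2(\Z[1/3])=\SL_2(\Z)*_{\Gamma_0(3)}\Gamma',
\]
where $\Gamma'$ is the conjugate of $\SL_2(\Z)$ containing $\Gamma_0(3)$ and $u(1/3)$. For each of the three groups in this amalgam, $H^1$ is the space of invariants in $\mathcal{H}$, because the indices of the $\Gamma(3^i)$ are prime to $p$. By the Mayer--Vietoris sequence, $[\Phi]$ extends to $\SL_2(\Z[1/3])$. The congruence subgroup property \cite{Se} gives
\[
H^1(\SL_2(\Z[1/3]),V(\F))=H^1(\SL_2(\Z_p),V(\F)).
\]
This group is zero since $w\ne2,\,p-3$. That contradicts \eqref{nonzero class}. \qed

\begin{corollary}\label{good character}
There is an even primitive character $\chi\neq1$ of $3$-power conductor such that
$L(k-n,F,\mathrm{St}\otimes\chi)\sim(\Omega^+\Omega^-)^{n/2}$.
\end{corollary}

\begin{proof}
At $s=k-n$, formula \eqref{standard} contains the values $L(t,f,\chi)$ for $2\kappa-n\le t\le2\kappa-1$. They are critical, and half of the $t$ are odd. The remaining factor $L(k-n,\chi)$ has the same valuation as $B_{k-n,\overline{\chi}}/(k-n)$, which is congruent to $B_{1,\overline{\chi}\omega^{k-n-1}}$. By Washington's theorem \cite{Wa}, this is a unit for all but finitely many even $\chi$ of $3$-power conductor. Now apply Theorem \ref{nonvanishing}.
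\end{proof}

\section{Theta lift to $\mathrm{SO}_7$ and $\mathrm{SO}_9$}

\subsection{Lattices and Hecke operators}
If $\kappa$ is odd, put $L=E_7$ and $m=3$. If $\kappa$ is even, put $L=E_8\oplus A_1$ and $m=4$. Then $L$ is an even lattice of rank $2m+1$ and determinant $2$, with quadratic form $Q(x)=|x|^2/2$. It is alone in its genus, and $\#\mathrm{O}(L)$ is prime to $p$. Put
\[
\nu=\kappa-m,\qquad b=\kappa-m+1,\qquad J=\{b,b+1,\dots,\kappa+m-2\}.
\]
Note that $\nu$ is even and $b$ is odd.

For a harmonic polynomial $P$ of degree $\nu$, the series
\[
\Theta(P)=\sum_{x\in L^\vee}P(x)q^{4Q(x)}
\]
lies in $S^+$. It depends only on the average of $P$ under $\mathrm{O}(L)$. Let $H(R)$ be the module of $\mathrm{O}(L)$-invariant harmonic polynomials of degree $\nu$ over $R$. It is the module of automorphic forms on $\mathrm{SO}(L)$ of level one and weight $(\nu,0,\dots,0)$. The bilinear form $(P,P')=P(\partial)P'(0)$ is positive definite on $H(\mathbb{R})$ and $\cO$-valued on $H(\cO)$.

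For a prime $\ell\nmid2p$, let $t_\ell$ be $\ell^\nu$ times Kneser's neighbour operator. These operators are self-adjoint and generate a reduced commutative $\cO$-algebra $\bT$ acting on $H(\cO)$. Eichler's commutation relation, which is the unramified theta correspondence \cite{Ku}, reads
\begin{equation}\label{commutation}
\Theta(t_\ell P)=\Theta(P)\Big|\Big(T(\ell^2)+\sum_{j\in J}\ell^j\Big).
\end{equation}
For $h\in S^+$, define $\Theta^*h\in H(\C)$ by $(P,\Theta^*h)=\langle\Theta(P),h\rangle$.

\subsection{Surjectivity over $\cO$}
Let $\mathfrak{O}\subset\mathbb{R}^4$ be the Hurwitz order, with norm $|x|^2$. Its quotient by the prime above $2$ is $\F_4$. Let $\alpha\colon\F_4^\times\to\cO^\times$ be a non-trivial character, viewed as a function on the elements of odd norm. Say that a polynomial $P$ on $\mathbb{R}^4$ has \emph{type} $\alpha$ if $P(xu)=\alpha(u)P(x)$ for $u\in\mathfrak{O}^\times$. For $c\in\F_4$ put
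\[
\vartheta_c(P)=\sum_{x\equiv c}P(x)q^{|x|^2/2}.
\]
If $P$ has type $\alpha$, then $\vartheta_0(P)=0$ and $\vartheta_c(P)=\alpha(c)\vartheta_1(P)$ for $c\ne0$.

\begin{lemma}\label{quaternion}
Let $l\ge6$ be even, with $2l<p$. Every $A\in\eta^{12}M_{l-6}(\cO)$ equals $\vartheta_1(P)$ for a harmonic polynomial $P$ over $\cO$ of degree $l-2$ and type $\alpha$.
\end{lemma}

\begin{proof}
Fix $\mathfrak{O}\otimes\cO\simeq\mathrm{M}_2(\cO)$. Let $W$ be the direct summand of $\mathrm{Sym}^{l-2}\cO^2$ on which $\mathfrak{O}^\times$ acts by $\alpha$. Since $\mathfrak{O}$ has class number one, $W$ is the module of quaternionic forms of weight $l$ and type $\alpha$ at $2$. For odd $j$ its Hecke operators are
\[
T_jy=\frac1{24}\sum_{|x|^2=j}\alpha(x)^{-1}xy.
\]
By the Jacquet--Langlands correspondence, the eigensystems in $W$ are those of the newforms of weight $l$ for $\Gamma_0(4)$, each occurring once. Let $\mathbf{h}$ be the algebra spanned by the $T_j$.

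We claim that $W$ is free of rank one over $\mathbf{h}$. This is the minimal case of the Taylor--Wiles--Diamond method; we check its hypotheses. Let $\mathbf{h}'$ be the subalgebra generated by the $T_j$ with $p\nmid j$. Let $\mathfrak{n}$ be a maximal ideal of $\mathbf{h}'$ and $\overline{\rho}$ its Galois representation. At $2$, $\overline{\rho}$ is induced from a character of the unramified quadratic extension which has order $3$ on inertia. So it is absolutely irreducible. It remains so over $\Q(\mu_p)$, since otherwise $p\in\{2l-1,2l-3\}$ by \cite[Lemma 2.5]{DFG}. Consider the deformations with determinant $\varepsilon^{l-1}$ which are Fontaine--Laffaille at $p$, have inertia image of order $3$ at $2$, and are unramified elsewhere. This is the minimal deformation problem of \cite[\S3]{DFG}, and every newform occurring in $W_{\mathfrak{n}}$ gives such a deformation. For a Taylor--Wiles set $\Sigma$, the quaternionic module of auxiliary level $\Sigma$ is free over the diamond algebra $\cO[\Delta_\Sigma]$, because $p\nmid24$. Its usual localization has coinvariants $W_{\mathfrak{n}}$, as in \cite[\S2]{Tay}. By \cite[Theorem 2.1]{Di}, $W_{\mathfrak{n}}$ is free over $\mathbf{h}'_{\mathfrak{n}}$, necessarily of rank one. Then $\mathbf{h}\subset\mathrm{End}_{\mathbf{h}'}W=\mathbf{h}'$, and the claim follows.

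Write $A=\sum A_jq^{j/2}$. It transforms by the sign character of $\SL_2(\F_2)$, which is cuspidal. So $\sum A_jq^j$ is a combination of newforms of level $4$, and $T_j\mapsto A_j$ is a linear form $\mathbf{h}\to\cO$. By the claim there are $y\in W$ and a linear form $y^*\colon\mathrm{Sym}^{l-2}\cO^2\to\cO$ with $A_j=y^*(T_jy)$. The matrix coefficient $P(x)=y^*(xy)/8$ is harmonic of type $\alpha$, and $\vartheta_1(P)=A$.
\end{proof}

\begin{proposition}\label{surjective}
The map $\Theta\colon H(\cO)\to S^+(\cO)$ is surjective.
\end{proposition}

\begin{proof}
Let $h\in S^+(\cO)$. By averaging, it suffices to find any harmonic $P$ over $\cO$ with $\Theta(P)=h$. Choose orthonormal coordinates $(x_1,\dots,x_{2m},y)$ with the $y$-axis along a root. When $\kappa$ is even we take the root of $A_1$. In that case $\Theta((y+\sqrt{-1}\,x_1)^\nu)$ has unit first coefficient, so we may assume $c_h(1)=0$.

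Write $h(\tau)=h_0(4\tau)+h_1(4\tau)$, where $h_0$ collects the indices divisible by $4$. Put
\[
\widehat h=(h_0,h_1),\ r=24\quad(\kappa\text{ even}),\qquad
\widehat h=(-h_1,h_0),\ r=18\quad(\kappa\text{ odd}).
\]
Let $\theta=(\theta_0,\theta_1)=(\sum q^{j^2},\sum q^{(j+1/2)^2})$ be the theta series of $A_1$. Then $\eta^{-r}\widehat h$ transforms under the same representation as $\theta$ (cf. \cite[\S5]{EZ}), and its components are $O(1)$ and $O(q^{1/4})$. Let $\partial$ be the Serre derivative. We have $\theta_0\partial\theta_1-\theta_1\partial\theta_0=\eta^6/2$. So Cramer's rule gives $\eta^{-r}\widehat h\in M_*(\cO)\theta+M_*(\cO)\partial\theta$. For $A$ of weight $l$, put
\[
[A,\theta]=lA\,D\theta-\tfrac12DA\cdot\theta=lA\,\partial\theta-\tfrac12\partial A\cdot\theta.
\]
The weights that occur are units. Hence $\widehat h=A\theta+[A',\theta]$ with $A,A'\in\eta^rM_*(\cO)$.

We first realize $A\theta$ by a polynomial $P'(x_1,\dots,x_{2m})$. Let $\kappa$ be even. Then $E_8=\{(x,x')\in\mathfrak{O}^2:x\equiv x'\text{ in }\F_4\}$. For $P_1$ of type $\alpha$ and $P_2$ of type $\alpha^{-1}$, the polynomial $P'=P_1(x)P_2(x')$ gives $\widehat h=A\theta$ with
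\[
A=3\,\vartheta_1(P_1)\vartheta_1(P_2).
\]

Let $\kappa$ be odd. The orthogonal complement of a root in $E_7$ is $D_6$. Let $s^+$ and $s^-$ be the two classes of $(\Z+\frac12)^6$ modulo $D_6$. In $L^\vee$, the class $s^+$ contributes to $h_0$ with factor $\theta_1$, and $s^-$ contributes to $h_1$ with factor $\theta_0$. If $P'$ is odd in $x_5$, the vectors with $x\in\Z^6$ contribute nothing, and the sums over $s^+$ and $s^-$ are opposite. So $\widehat h=A\theta$ with $A=\sum_{x\in s^+}P'(x)q^{|x|^2/2}$. Take $P'=P_1(x_1,\dots,x_4)x_5x_6$ with $P_1$ of type $\alpha$. Jacobi's identity $\eta^3=\sum(-1)^j(j+\frac12)q^{(j+1/2)^2/2}$ gives
\[
A=\pm\tfrac12\big(\alpha(c)-\alpha(c^2)\big)\,\vartheta_1(P_1)\,\eta^6,\qquad c\in\F_4\setminus\F_2 .
\]

In both cases Lemma \ref{quaternion} shows that every $A\in\eta^rM_*(\cO)$ of weight $l\le\kappa$ is obtained. Finally, if $P'$ gives $A\theta$, then $P'(x)(2ly^2-|x|^2)$ is harmonic and gives $4[A,\theta]$.
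\end{proof}

\subsection{Rallis inner product formula}
We need the formula up to a unit, so we include the computation.

\begin{proposition}\label{rallis}
For every eigenform $g'\in S^+$ with real coefficients and Shimura lift $f'$, we have $\Theta\Theta^*g'=\Lambda(f')g'$ with $\Lambda(f')\sim L(\kappa+m-1,f')\neq0$.
\end{proposition}

\begin{proof}
By \eqref{commutation} and multiplicity one in $S^+$, the form $\Theta\Theta^*g'$ is a multiple of $g'$. Choose $N$ such that $(-1)^\kappa N$ is a fundamental discriminant and $c_{g'}(N)\ne0$. Let $\chi_N$ be the corresponding quadratic character.

Let $Z_x$ be the harmonic polynomial of degree $\nu$ with $(Z_x,P)=P(x)$ for all harmonic $P$ of degree $\nu$. It is a Gegenbauer polynomial, and
\[
Z_x(x)=z_\nu Q(x)^\nu,\qquad z_\nu=\frac{(2m-1)_\nu}{\nu!\,(m-1/2)_\nu}\sim1,
\]
where $(\cdot)_\nu$ is the rising factorial. The $N$-th coefficient of $\Theta\Theta^*g'$ is $\sum_x\langle\Theta(Z_x),g'\rangle$, summed over the $x\in L^\vee$ with $4Q(x)=N$. These $x$ are primitive in $L^\vee$. By Siegel's formula their number is a coefficient of Cohen's Eisenstein series \cite{Co}:
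\[
r(N)=\frac{L(1-m,\chi_N)}{\zeta(1-2m)}\sim N^{m-1/2}L(m,\chi_N).
\]
Here we used $\zeta(-5)=-1/252$ and $\zeta(-7)=1/240$.

View elements of $S^+$ as forms $(h_0,h_1)$ with values in $\C[L^\vee/L]$, with basis $\mathfrak{e}_y$. Let $K=L\cap x^\perp$. Then $\Theta(Z_x)$ is a Rankin--Cohen bracket of the vector-valued theta series of $K$ with that of the line $\Q x$. This bracket is linear in the first series and commutes with the action of the metaplectic group. Since $L$ is alone in its genus, the pairs $(L,x)$ run through complete genera, each class occurring $\#\mathrm{O}(L)/\#\mathrm{Aut}(L,x)$ times. By Siegel's formula we may therefore replace the theta series of $K$, in the sum over $x$, by the Eisenstein series $\sum_\gamma\mathfrak{e}_0|\gamma$ of weight $m>2$. Thus
\[
\sum_x\Theta(Z_x)=r(N)\sum_{\gamma\in\Gamma_\infty\backslash\SL_2(\Z)}\Big(\sum_{j\in\Z}Z_x(jx)\,q^{j^2N/4}\mathfrak{e}_{jx}\Big)\Big|\gamma ,
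\]
where on the right $x$ is any one of these vectors. Unfolding gives, up to powers of $2$ and $3$,
\[
\sum_x\langle\Theta(Z_x),g'\rangle=r(N)\,z_\nu\,\frac{\Gamma(\kappa-1/2)}{\pi^{\kappa-1/2}}\,N^{1/2-m}\sum_{j\ge1}\frac{c_{g'}(j^2N)}{j^{\kappa+m-1}}.
\]
By the Shimura correspondence the last sum is $c_{g'}(N)L(\kappa+m-1,f')/L(m,\chi_N)$. This proves the formula. The $L$-value is non-zero because its Euler product converges absolutely.
\end{proof}

Let $\lambda\colon\bT\to\cO$ be the eigenvalue map of $\Theta^*g$, so that $\lambda(t_\ell)=a_\ell+\sum_{j\in J}\ell^j$.

\begin{corollary}\label{lower}
If $t\in\bT$ annihilates $\ker\Theta$, then $v(\lambda(t))\ge v\big(L(b,f)/\Omega_g\big)$.
\end{corollary}

\begin{proof}
Put $\varphi=\Theta^*g/\Omega_g$ and $\Lambda=\Lambda(f)$. By Proposition \ref{surjective} there are $P_0,P_1\in H(\cO)$ with $\Theta(P_0)=g$ and $(P_1,\varphi)=1$. By Proposition \ref{rallis}, $P_0-(\Omega_g/\Lambda)\varphi$ lies in $\ker\Theta$. Hence $tP_0=\lambda(t)(\Omega_g/\Lambda)\varphi$. Pairing with $P_1$ shows that $\lambda(t)\Omega_g/\Lambda\in\cO$. By the functional equation $\Lambda\sim L(b,f)$.
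\end{proof}

\section{Selmer groups and the period of $g$}

In this section we assume (BIG).

\subsection{Galois representations}
We use the following consequence of \cite{Ar} and \cite[Theorem 4.0.1]{Ta}; see also \cite[Chapter 8]{CL}. Each eigensystem of $\bT$ occurs once in $H(\C)$. It has a symplectic Arthur parameter $\boxplus_i\pi_i[d_i]$, where $\pi_i$ is a self-dual cuspidal representation of $\mathrm{PGL}_{n_i}$ of level one and $\sum n_id_i=2m$. Attached to it is a semisimple representation of $G_\Q$ of dimension $2m$, in which the trace of $\mathrm{Frob}_\ell$ is the eigenvalue of $t_\ell$. This representation is unramified outside $p$. It is crystalline at $p$, with Hodge--Tate weights $\{0,2\kappa-1\}\cup J$. For $\lambda$ it is $\rho_f\oplus\bigoplus_{j\in J}\varepsilon^j$.

\begin{lemma}\label{no character}
The representation attached to an eigenform in $\ker\Theta$ has no one-dimensional constituent lifting $\overline{\varepsilon}^{\,b}$.
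\end{lemma}

\begin{proof}
Such a constituent is crystalline and unramified outside $p$. So it is $\varepsilon^j$ with $0\le j\le2\kappa-1<p-1$, and thus $j=b$. Then $\ell^{3/2-m}$ is a Satake parameter at $\ell$. The Satake parameters of each $\pi_i$ have absolute value strictly between $\ell^{-1/2}$ and $\ell^{1/2}$, by the Jacquet--Shalika bound. Hence some $d_i\ge2m-2$. As $m\ge3$, this forces $n_i=1$. The Hodge--Tate weights then show that the parameter is $\pi_{f'}\boxplus[2m-2]$ for an eigenform $f'$ of weight $2\kappa$. By multiplicity one the eigenform is a multiple of $\Theta^*g'$, where $g'$ corresponds to $f'$. By Proposition \ref{rallis} it is not in $\ker\Theta$.
\end{proof}

Call a finite $G_\Q$-module \emph{admissible} if it is unramified outside $p$ and is, at $p$, a subquotient of a lattice in a crystalline representation with weights in $[0,2\kappa-1]$. This interval is within the Fontaine--Laffaille range.

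\begin{lemma}\label{no extension}
For $j\in J$ with $j\ne b$, every admissible extension $0\to\F(b)\to E\to\F(j)\to0$ of $\F[G_\Q]$-modules splits.
\end{lemma}

\begin{proof}
Put $d=j-b$, so that $1\le d\le2m-3\le5$. The submodule has the smaller weight, so by Fontaine--Laffaille theory the extension splits at $p$. It is thus given by a homomorphism from the $\omega^{-d}$-eigenspace of the $p$-class group of $\Q(\mu_p)$ to $\F$. This eigenspace is zero. For $d=1,3,5$ this is Herbrand's theorem, as $p\nmid B_2B_4B_6$. For $d=2$ it is a theorem of Kurihara \cite{Kur}. For $d=4$ it follows in the same way from $K_8(\Z)=0$ \cite{DEKM}.
\end{proof}

\subsection{Selmer groups and congruence ideals}
Put $T=\rho_f^\vee(b)$, and let $\mathrm{Sel}=H^1_f(\Q,T\otimes\Q_p/\Z_p)$ be its Bloch--Kato Selmer group.

\begin{proposition}\label{upper}
Some $t\in\bT$ annihilating $\ker\Theta$ satisfies $v(\lambda(t))\le\mathrm{length}_{\cO}\,\mathrm{Sel}$.
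\end{proposition}

\begin{proof}
Write $\lambda(\mathrm{Ann}_{\bT}\ker\Theta)=\varpi^a\cO$. Here $a$ is finite, because $\lambda$ does not occur in $\ker\Theta$. We may assume $a>0$. Let $\bT'$ be the image of $\bT$ in $\mathrm{End}(\ker\Theta)$, localized at the maximal ideal $\mathfrak{m}$ of $\lambda$. Let $\mathfrak{a}\subset\bT'$ be the image of $\ker\lambda$, so that $\bT'/\mathfrak{a}=\cO/\varpi^a$.

The traces of the Galois representations form a pseudocharacter $G_\Q\to\bT'$. Modulo $\mathfrak{a}$ it is $\mathrm{tr}\,\rho_f+\sum_{j\in J}\varepsilon^j$. Its residual constituents are absolutely irreducible and pairwise distinct. We index them by $\{0\}\cup J$, with $\rho_0=\rho_f$ and $\rho_j=\varepsilon^j$.

Let $R$ be the image of $\bT'[G_\Q]$ in the product of the representations attached to the minimal primes of $\bT'$. Every finite $R$-module is admissible. By \cite[Theorem 1.4.4 and Proposition 1.5.1]{BC}, $R$ is a generalized matrix algebra. Its entries are finitely generated $\bT'$-submodules $A_{ij}$ of $\bT'[1/p]$, with
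\[
A_{ij}A_{jl}\subset A_{il},\qquad A_{ij}A_{ji}\subset\mathfrak{a}\quad(i\ne j).
\]
Put $A'_{ij}=\sum_{l\ne i,j}A_{il}A_{lj}$. For $\mathfrak{b}=\mathfrak{a}$ or $\mathfrak{m}$, \cite[Theorem 1.5.5]{BC} gives an injection
\begin{equation}\label{ext}
\mathrm{Hom}_{\bT'}(A_{ij}/A'_{ij},\bT'/\mathfrak{b})\hookrightarrow\mathrm{Ext}^1_{R/\mathfrak{b}R}(\rho_j\bmod\mathfrak{b},\ \rho_i\bmod\mathfrak{b}).
\end{equation}

Let $j\in J\setminus\{b\}$. By \eqref{ext}, Lemma \ref{no extension} and Nakayama's lemma,
\[
A_{bj}=A'_{bj}=A_{b0}A_{0j}+\sum_{l\in J\setminus\{b,j\}}A_{bl}A_{lj}.
\]
Substitute these identities into themselves $2m$ times. Each resulting product either lies in $A_{b0}A_{0j}$, or repeats an index and so lies in $\mathfrak{m}A_{bj}$. Hence $A_{bj}=A_{b0}A_{0j}$. This has two consequences.

First, $A'_{b0}=\sum_jA_{b0}A_{0j}A_{j0}\subset\mathfrak{a}A_{b0}$. Second, $A_{b0}$ is a faithful $\bT'$-module. Otherwise it vanishes at a minimal prime of the reduced ring $\bT'$, and then so do all the $A_{bj}$ with $j\neq b$. The representation at that prime would have a one-dimensional constituent lifting $\overline{\varepsilon}^{\,b}$, contrary to Lemma \ref{no character}.

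The Fitting ideal of a faithful module is zero. So $A_{b0}/\mathfrak{a}A_{b0}$ has length at least $a$. By \eqref{ext}, the admissible extensions of $\rho_f$ by $\varepsilon^b$ modulo $\varpi^a$ give a submodule of $H^1(\Q,T/\varpi^a)$ of length at least $a$. It injects into $H^1(\Q,T\otimes\Q_p/\Z_p)$, since $\overline{\rho}_f$ is irreducible. Its classes are unramified outside $p$. At $p$ they are Fontaine--Laffaille extensions, and so come from $H^1_f(\Q_p,T)$ by \cite[\S4]{BK}. Thus they lie in $\mathrm{Sel}$.
\end{proof}

\subsection{Comparison of periods}
We need the following bound of Kato \cite[Theorem 14.5(3) and Proposition 14.21]{Kato}. Suppose that $p>2\kappa$ and that $\rho_f(G_{\Q(\mu_{p^\infty})})$ contains a conjugate of $\SL_2(\Z_p)$. Then for $1\le t\le2\kappa-1$ with $t\ne\kappa$,
\begin{equation}\label{kato}
\mathrm{length}_{\cO}\,H^1_f(\Q,\rho_f^\vee(t)\otimes\Q_p/\Z_p)\le v(\bL(t,f)).
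\end{equation}
Kato normalizes the periods by means of a Galois lattice and its Fontaine--Laffaille module. These periods are our $\Omega^\pm$ up to units. Indeed, for the $f$-eigenlattice in parabolic cohomology, $f$ generates the last step of the filtration, by Faltings' comparison theorem and the $q$-expansion principle \cite[\S1]{DFG}. The hypothesis on the image follows from (BIG) by \cite{Ma}, since $\SL_2(\Z_p)$ is perfect.

\begin{theorem}\label{period inequality}
Under {\rm (BIG)} we have $v(\Omega_g)\ge v(\Omega^+)$.
\end{theorem}

\begin{proof}
The integer $b$ is odd and $b\ne\kappa$. Corollary \ref{lower}, Proposition \ref{upper} and \eqref{kato} give
\[
v\big(L(b,f)/\Omega_g\big)\le\mathrm{length}_{\cO}\,\mathrm{Sel}\le v\big(L(b,f)/\Omega^+\big).
\]
Since $L(b,f)\ne0$, the theorem follows.
\end{proof}

\section{Congruence ideals and $L$-values}

\subsection{Petersson products}
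Katsurada and Kawamura \cite{KK} proved Ikeda's conjectural formula for $\langle F,F\rangle$. After removing units it reads
\begin{equation}\label{norm}
\frac{\langle F,F\rangle}{\langle g,g\rangle}\sim L(k,f)\prod_{i=1}^{n/2-1}L(2i+1,f,\Ad)\prod_{i=1}^{n/2}\zeta(1-2i).
\end{equation}

We also use the pullback formula of Garrett, B\"ocherer and Shimura, in the form given by Pitale, Saha and Schmidt. Let $\chi$ be an even character modulo $N>1$, with $p\nmid N$, and recall that $k\ge n+2$ and $p>2k$. Take their holomorphic Siegel Eisenstein series of degree $2n$, weight $k$, level $N$ and character $\chi$. Multiply it by $L^N(k,\chi)\prod_{i=1}^nL^N(2k-2i,\chi^2)$ and by a suitable power of $\pi$, and let $\mathcal{E}(Z,W)$ be its restriction to block diagonal matrices. Then:
\begin{enumerate}
\item $\mathcal{E}$ is a cusp form in each variable for the principal congruence subgroup $\Gamma_n(N)$, and its Fourier coefficients are integral \cite{PSS2};
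\item for an eigenform $F\in S_k(\Gamma_n)$ with real coefficients, the integral of $\mathcal{E}(Z,W)\overline{F(Z)}\det(Y)^k$ over $\Gamma_n(N)\backslash\mathbb{H}_n$ equals $C\cdot L^N(k-n,F,\mathrm{St}\otimes\chi)F(W)$ \cite{PSS1}.
\end{enumerate}
The constant $C$ is the product of a root of unity, powers of $2$ and $\pi$, and $\prod_{i=0}^{n-1}\Gamma(k-\frac{n+1+i}{2})/\Gamma(k-\frac i2)$. It is therefore a unit.

\begin{lemma}\label{test form}
Assume {\rm (BIG)}. There is $G\in S_k(\Gamma_n)$ with integral Fourier coefficients such that $\langle G,F\rangle\sim(\Omega^+\Omega^-)^{n/2}$.
\end{lemma}

\begin{proof}
Take $\chi$ as in Corollary \ref{good character}, and let $N$ be its conductor. By Lemma \ref{saturation} some $a_F(T)$ is a unit. Take the $T$-th Fourier coefficient of $\mathcal{E}$ in the variable $W$, and let $G$ be its trace from $\Gamma_n(N)$ to $\Gamma_n$. Since $p\nmid N$, the $q$-expansion principle \cite[Chapter V]{FC} shows that $G$ is integral. By (2),
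\[
\langle G,F\rangle\sim a_F(T)\,L(k-n,F,\mathrm{St}\otimes\chi)\sim(\Omega^+\Omega^-)^{n/2}.\qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{main}
Let $k>n$ be positive even integers, $f\in S_{2k-n}(\SL_2(\Z))$ a normalized eigenform and $F$ its Ikeda lift of degree $n$. Let $\mathfrak{P}$ lie above $p>2k$, and assume {\rm (BIG)}. Then $\mathfrak{c}(F)$ is divisible by
\[
\mathcal{L}=\bL(k,f)\prod_{i=1}^{n/2-1}\big(c_f\,\bL(2i+1,f,\Ad)\big)\prod_{i=1}^{n/2}\zeta(1-2i),
\]
and Katsurada's conjecture holds for $f$ and $\mathfrak{P}$.
\end{theorem}

\begin{proof}
Let $t\in\mathbb{T}$ annihilate $S^\perp$, and let $G$ be as in Lemma \ref{test form}. Then $tG$ is integral, and $tG=I(h)$ for some $h\in S^+$. The lifts of distinct eigenforms of $S^+$ are orthogonal. So the coefficient of $g$ in $h$ is $\lambda_F(t)\langle G,F\rangle/\langle F,F\rangle$. By Lemma \ref{saturation} and Theorem \ref{period inequality},
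\[
v\Big(\lambda_F(t)\,\frac{\langle G,F\rangle\langle g,g\rangle}{\langle F,F\rangle}\Big)=v(\langle h,g\rangle)\ge v(\Omega_g)\ge v(\Omega^+).
\]
Inserting \eqref{norm} and the value of $\langle G,F\rangle$, we obtain
\[
v(\lambda_F(t))\ge v\Big(\frac{L(k,f)}{\Omega^-}\prod_{i=1}^{n/2-1}\frac{L(2i+1,f,\Ad)}{\Omega^+\Omega^-}\prod_{i=1}^{n/2}\zeta(1-2i)\Big)=v(\mathcal{L}).
\]
This is the first assertion.

The number $c_f$ is integral, and so is $\zeta(1-2i)$ for $2i\le n<p-1$. If $\mathfrak{P}$ divides $\bL(k,f)\prod_i\bL(2i+1,f,\Ad)$, it follows that $v(\mathcal{L})>0$. Then $\mathfrak{c}(F)\ne\cO$, and $S^\perp$ contains an eigenform whose Hecke eigenvalues are congruent to those of $F$ modulo $\mathfrak{P}$.
\end{proof}

\end{document}
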